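\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\ca}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ghost}{\overline{\mathsf{M}}}
\newcommand{\gp}{\mathsf{gp}}
\newcommand{\LOG}{\mathsf{log}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Roots of line bundles via slopes modulo $r$]
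{Roots of line bundles on prestable curves via slopes modulo $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holmes and Orecchia that, over a
root stack of the base, the $r$-torsion of the jacobian of a prestable curve
extends to a finite flat group scheme, and the $r$th roots of a line bundle
to a torsor under it. The proof sorts logarithmic roots by their slopes at
the nodes: those with given slopes are locally the ordinary roots of another
line bundle. Neither the tropical jacobian nor the theory of minimal log
structures is needed. We also show that the torsors can require a larger
root stack than the one originally proposed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $r$ be a positive integer. On a smooth proper curve $X/S$ of genus $g$,
the $r$-torsion line bundles form a finite flat group scheme $J[r]$ of rank
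$r^{2g}$, and the $r$th roots of a line bundle $\ca L$ of degree divisible by
$r$ form a torsor under it. When $X/S$ is only \emph{prestable} there are too
few roots. On a fibre whose dual graph has first Betti number $b$, their
number (with multiplicity) is $r^{2g-b}$ or zero.

The main theorem of Holmes and Orecchia \cite{HO} supplies the missing roots
after passage to a root stack of $S$. The purpose of this paper is to give a
simpler proof of it, in the following form. The base $S$ is arbitrary, and
$r$ need not be invertible on it.

\begin{theorem}\label{thm:intro_1}
Let $X/S$ be a prestable curve and $\ca L$ a line bundle on $X$ of relative
degree divisible by $r$. There are root stacks
$\tilde S_\ns\to\tilde S_{\ca L}\to\tilde S_{\ca O}$ of $S$, the outer two
independent of $\ca L$, such that:
\begin{enumerate}
\item each is proper, flat and quasi-finite over $S$, and maps isomorphically
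to $S$ over the locus of curves of compact type;
\item $J[r]$ extends functorially to a finite flat group scheme over
$\tilde S_{\ca O}$;
\item the space of $r$th roots of $\ca L$ extends functorially to a finite
flat torsor under this group over $\tilde S_{\ca L}$.
\end{enumerate}
In particular, the group and all the torsors extend over $\tilde S_\ns$.
\end{theorem}

The last sentence is \cite[Theorem 1.1]{HO}, over a root stack with the
properties announced there. The particular root stack written down in
\cite[\S4.2]{HO} is our $\tilde S_{\ca O}$, and we obtain the group over
exactly that stack. The assertion about torsors is \emph{false} over
$\tilde S_{\ca O}$ (Example~\ref{eg:tate}), so an enlargement cannot be
avoided. Our $\tilde S_{\ca L}$ is the smallest one over which the
logarithmic space of roots becomes strict (Theorem~\ref{thm:log}).

We also recover the logarithmic version \cite[Theorem 1.2]{HO}. Here $S$
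carries the canonical log structure determined by $X/S$.

\begin{theorem}\label{thm:intro_2}
Over $S$ itself, $J[r]$ extends functorially to a finite flat group object in
log schemes, and the space of $r$th roots of $\ca L$ to a finite flat
logarithmic torsor under it.
\end{theorem}

Before \cite{HO}, Chiodo \cite{Chi08} had used twisted curves to obtain such
groups and torsors over $\bb Z[1/r]$, for powers of the dualising sheaf of
the universal stable curve. Over a discrete valuation ring in which $r$ is
invertible, he also gave criteria for the group and the torsor to have finite
N\'eron models \cite{Chi09}. His criterion for the group is the
one-parameter case of what we call $\ca O$-divisibility. Caporaso, Casagrande
and Cornalba \cite{CCC} compactified spaces of roots without a torsor
structure. We know of no proof in the generality above other than that of
\cite{HO}, which is the one quoted in recent work such as \cite{BCK}.

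\begin{remark}
The group in Theorem~\ref{thm:intro_2} can also be approached through log
abelian varieties \cite{KKN,Ino}, since Molcho and Wise \cite{MW} show that
the logarithmic jacobian is one. For its relation to Kummer log flat torsors
on $X$, see \cite{MP}. We use none of these results.
\end{remark}

\subsection{Strategy of proof}
As in \cite{HO}, the extension is the functor $\R(\ca L)$ of $r$th roots of
$\ca L$ among log line bundles. The proof given there builds on the theory of
logarithmic and tropical jacobians in \cite{MW}. It realises the tropical
torsion as a root stack, determines minimal objects and their automorphisms
to obtain Theorem~\ref{thm:intro_2}, and then deduces
Theorem~\ref{thm:intro_1}.

We prove Theorem~\ref{thm:intro_1} first, without any of these steps. A
logarithmic root has a slope in $\bb Z/r$ at each node. Two roots with the
same slopes differ by an ordinary line bundle, so over the root stack
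$\R(\ca L)$ is glued from spaces of ordinary roots. It is therefore flat, with
fibres of length $r^{b}\cdot r^{2g-b}=r^{2g}$. A computation at a single node
shows that it is separated, and finiteness follows because the length is
constant. Theorem~\ref{thm:intro_2} is then obtained by taking a quotient by
a free action of a finite group scheme.

\subsection{Attribution}
The functor $\R(\ca L)$ and the stack $\tilde S_{\ca O}$ are due to Holmes
and Orecchia. Lemma~\ref{lem:free}, which is needed only for the logarithmic
version, adapts their computation \cite[Proposition 3.9]{HO}. Counting roots
by chains modulo $r$ on the dual graph goes back to \cite{CCC,Chi08}, and the
word `weighting' comes from \cite{JPPZ}. Deducing finiteness from constancy
of the rank is the argument of \cite[II.1.19]{DR}, and is also how Chiodo
proceeds. Section~\ref{sec:background} contains only standard material. In
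particular, Lemma~\ref{lem:constant} and the idea of using Tsen's theorem to
produce log line bundles are familiar from \cite{MW}.

\section{Background}\label{sec:background}

\subsection{Log structures}
All log structures and fibre products are fine and saturated. For a log
scheme $Y$ there is an exact sequence of \'etale sheaves
\[
1\to\ca O_Y^\times\to\M_Y^\gp\to\ghost_Y^\gp\to0,
\]
whose last term is torsion-free. We write $\bar m$ for the image of $m$. A
\emph{log line bundle} is a torsor under $\M_Y^\gp$, and a line bundle
$\ca N$ induces one, denoted $\ca N^\LOG$. For
$\beta\in H^0(Y,\ghost_Y^\gp)$, the lifts of $\beta$ to $\M_Y^\gp$ are the
local generators of a line bundle $\ca O(-\beta)$. Thus $\ca N^\LOG$ is
trivial if and only if $\ca N\cong\ca O(\beta)$ for some $\beta$.

\subsection{Root stacks}\label{sec:root_stacks}
Let $P\to\M_S$ be a chart with $P$ sharp, and let $\Sigma\subseteq P^\gp$. We
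write $Q=P[\Sigma/r]$ for the saturation of $P$ in
$P^\gp+\frac1r\bb Z\Sigma\subseteq\frac1rP^\gp$, and put
\[
S_Q=S\times_{\Spec\bb Z[P]}\Spec\bb Z[Q],\qquad
G_Q=\Hom(Q^\gp/P^\gp,\bb G_m).
\]
For a log scheme $T/S$, the $T$-points of $S_Q$ are the extensions of
$P\to\M_T$ to $Q$, and the finite flat group $G_Q$ acts on them by
multiplication. The map $P\to\ghost_T$ extends to $Q$ if and only if the
elements of $\Sigma$ become divisible by $r$ in $\ghost_T^\gp$. In that case
$T\times_SS_Q\to T$ is a strict $G_Q$-torsor. The subfunctor of $S$ formed by
such $T$ is represented by the \emph{root stack} $[S_Q/G_Q]$. This
construction globalises to sheaves of monoids having local charts of this
form \cite[\S4]{BV}.

The map $S_Q\to S$ is finite, surjective and Kummer log flat, as are its base
changes, and it is log \'etale if $r$ is invertible. The root stack is proper
and quasi-finite over $S$. If $P=\bb N^n$ then both are flat over $S$, since
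$Q\cap[0,1)^n$ is a basis of $\bb Z[Q]$ over $\bb Z[P]$. The degree of
$S_Q\to S$ is then the order of $G_Q$.

\subsection{Log curves}\label{sec:log_curves}
From now on $\pi\colon X\to S$ is a proper vertical log curve with connected
fibres of genus $g$, and $\ca L$ is a line bundle of relative degree divisible
by $r$. A prestable curve is canonically a log curve, compatibly with base
change, and the monoids $\ghost_{S,s}$ are then free \cite{Kat,OlsU}.

The map $\pi$ is strict away from the nodes. At a node $e$ of a geometric
fibre $X_s$ there are \'etale local coordinates $u,u'\in\M_X$ with
$uu'\in\M_S$. The class $\delta_e\in\ghost_{S,s}$ of $uu'$ is non-zero, and
\[
\ghost^\gp_{X,e}=\ghost^\gp_{S,s}\oplus\bb Z\bar u .
\]
Let $\fX_s$ be the dual graph, with edge lengths $\delta_e$, and let $b$ be
its first Betti number. If $e$ is oriented so as to start at the branch with
coordinate $u$, we call the coefficient of $\bar u$ the \emph{slope} along
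$e$. Taking slopes gives an exact sequence
\begin{equation}\label{eq:slopes}
0\to\pi^{-1}\ghost_S^\gp\to\ghost_X^\gp
\xrightarrow{\ \partial\ }\ghost_{X/S}^\gp\to0,
\end{equation}
whose last term has stalk $\bb Z$ at the nodes and $0$ elsewhere. The sequence
stays exact modulo $r$. Since $\pi$ is proper with connected fibres, a global
section of $\ghost_X^\gp$ or of $\ghost_X^\gp/r$ whose slopes all vanish comes
from $S$.

\subsubsection{Chains}
Let $\Lambda$ be $\bb Z$ or $\bb Z/r$. The sections of
$\ghost^\gp_{X/S}\otimes\Lambda$ on $X_s$ are the chains
$w\in C_1(\fX_s,\Lambda)$. We write $\nabla w(v)$ for the sum of the $w(e)$
over the oriented edges starting at a vertex $v$, so that
$\ker\nabla=H_1(\fX_s,\Lambda)$. For $\gamma\in H_1(\fX_s)=H_1(\fX_s,\bb Z)$
we put
\[
w\cdot\gamma=\sum_e w(e)\gamma(e)\,\delta_e\ \in\ \ghost_{S,s}^\gp\otimes\Lambda,
\]
counting each edge once. We call $w$ \emph{integrable} if $w\cdot\gamma=0$
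for all $\gamma$.

\begin{lemma}\label{lem:integrable}
A chain $w$ is integrable if and only if $w=\partial\alpha$ for some
$\alpha\in H^0(X_s,\ghost_X^\gp\otimes\Lambda)$.
\end{lemma}
\begin{proof}
To give such an $\alpha$ is to give values
$\alpha(v)\in\ghost_{S,s}^\gp\otimes\Lambda$ at the vertices, with
$\alpha(v')-\alpha(v)=w(e)\delta_e$ for each edge $e$ from $v$ to $v'$. This
is possible exactly when these increments sum to zero around every cycle.
\end{proof}

The sheaf $\pi_*(\ghost_{X/S}^\gp/r)$ is constructible, and its formation
commutes with arbitrary base change. It is therefore represented by a
quasi-separated \'etale algebraic space $\ca C\to S$, with geometric fibres
$C_1(\fX_s,\bb Z/r)$. We give $\ca C$ the log structure pulled back from $S$.

\subsubsection{Small neighbourhoods}\label{sec:small}
Any sufficiently small \'etale neighbourhood of a geometric point $s$ has a
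chart by $P=\ghost_{S,s}$ with the following property. For each geometric
point $t$ of a log scheme $T$ over the neighbourhood, $\fX_t$ is obtained from
$\fX_s$ by mapping the lengths to $\ghost_{T,t}$ and contracting the edges of
length zero. Contraction is surjective on $H_1$, and is compatible with
$\nabla$, with the pairing, and with the multidegree of $\ca L$. We call such
neighbourhoods \emph{small}.

\subsubsection{Degrees}\label{sec:degrees}
Let $C$ be the normalisation of a component of $X_s$, with log structure
pulled back from $X$. A section $\beta$ of $\ghost_C^\gp$ consists of a
constant in $\ghost_{S,s}^\gp$ and an arbitrary integer slope $n_x$ at each
point $x$ above a node. As $u$ is a uniformiser at $x$, we have
$\ca O(\beta)\cong\ca O_C(\sum n_xx)$. So the degree of $\ca O(\beta)$ is the
sum of the outgoing slopes.

\begin{lemma}\label{lem:constant}
If $\beta\in H^0(X,\ghost_X^\gp)$ and $\ca O(\beta)$ has multidegree zero on
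every geometric fibre, then $\beta$ comes from $S$. Moreover
$\pi_*\M_X^\gp=\M_S^\gp$.
\end{lemma}
\begin{proof}
On each fibre $w=\partial\beta$ is a cycle by \S\ref{sec:degrees}, and is
integrable by Lemma~\ref{lem:integrable}. Hence
$\sum w(e)^2\delta_e=w\cdot w=0$. The $\delta_e$ are non-zero elements of a
sharp monoid, so $w=0$. For the last claim, apply this to the image of a
section of $\M_X^\gp$ and use $\pi_*\ca O_X^\times=\ca O_S^\times$.
\end{proof}

\subsection{The Picard space}\label{sec:pic}
The functor $\Pic_{X/S}$ is a smooth algebraic space, which we regard as
strict over $S$. Its open subgroup $\Pic^{\underline0}_{X/S}$ of multidegree
zero is separated. Its fibre at $s$ is an extension of an abelian variety of
dimension $g-b$ by the torus $\Hom(H_1(\fX_s),\bb G_m)$
\cite[\S9.2 and Theorem 9.4/1]{BLR}. By the fibrewise criterion,
multiplication by $r$ on $\Pic_{X/S}$ is flat, and its kernel lies in
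$\Pic^{\underline0}_{X/S}$.

It follows that, for a line bundle $\ca N$, the space $[r]^{-1}(\ca N)$ of
\emph{ordinary roots} is flat, separated and locally of finite presentation
over $S$, and \'etale if $r$ is invertible. Its fibre at $s$ is finite of
length $r^{2g-b}$ if $r$ divides the multidegree of $\ca N$ on $X_s$, and is
empty otherwise.

We also need Tsen's theorem in families; compare \cite[Lemma 3.17]{AJT}.

\begin{lemma}\label{lem:tsen}
Every $\bb G_m$-gerbe on $X$ has a section \'etale locally on $S$.
\end{lemma}
\begin{proof}
Weil restriction along a proper flat finitely presented map preserves the
class of quasi-separated, locally finitely presented algebraic stacks with
affine stabilisers \cite[Theorem 1.3]{HR}. So the sections of the gerbe form
an algebraic stack locally of finite presentation over $S$. It is smooth,
because the obstructions to deforming a section lie in $H^2$ of a
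quasi-coherent sheaf on a curve over an affine base. It surjects onto $S$,
because $H^2(X_s,\bb G_m)=0$ for a curve over an algebraically closed field
\cite[\S1]{Gro}. A smooth surjection has sections \'etale locally.
\end{proof}

\section{Logarithmic roots and their slopes}

In this section we map the functor of logarithmic roots to $\ca C$, and
identify the fibres of this map with spaces of ordinary roots.

\begin{definition}
Let $\Pic^\LOG_{X/S}$ be the sheafification of
$T\mapsto H^1(X_T,\M_{X_T}^\gp)$ for the strict fppf topology on log schemes
over $S$. The \emph{space of roots} $\R(\ca L)$ is the preimage of
$\ca L^\LOG$ under multiplication by $r$ on $\Pic^\LOG_{X/S}$.
\end{definition}

By construction $\R(\ca L)$ commutes with base change, $\R(\ca O)$ is a
group, and tensor product gives an isomorphism
\begin{equation}\label{eq:torsor}
\R(\ca O)\times_S\R(\ca L)\xrightarrow{\ \sim\ }\R(\ca L)\times_S\R(\ca L),
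\qquad(x,y)\mapsto(x\otimes y,y).
\end{equation}
By Lemma~\ref{lem:constant}, the map
$\Pic^{\underline0}_{X/S}\to\Pic^\LOG_{X/S}$ is injective.

\begin{remark}
Although the proofs do not need this, $\R(\ca L)$ is the space of
\cite[Definition 4.1]{HO}. The bounded monodromy condition imposed there
passes from $\ca F^{\otimes r}$ to $\ca F$ by saturation. The \'etale and
fppf sheafifications agree as for $\Pic_{X/S}$: log line bundles satisfy
strict fppf descent, and by Lemma~\ref{lem:constant} they have no
automorphisms once rigidified along a section of the smooth locus.
\end{remark}

\subsection{The type of a root}
A \emph{log root} of a line bundle $\ca N$ on a log scheme $Y$ is a log line
bundle $\ca F$ with an isomorphism
$\varphi\colon\ca F^{\otimes r}\to\ca N^\LOG$. Given a local section $p$ of
$\ca F$, write $\varphi(p^{\otimes r})=ml$ with $m\in\M_Y^\gp$ and $l$ a local
generator of $\ca N$. Then $\nu(p)=\bar m$ does not depend on $l$, and
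\begin{equation}\label{eq:nu}
\nu(np)=\nu(p)+r\bar n\qquad\text{for }n\in\M_Y^\gp.
\end{equation}
So the $\nu(p)$ glue to a section $\alpha\in H^0(Y,\ghost_Y^\gp/r)$, which we
call the \emph{type} of the root. Types are compatible with pullback and
additive in tensor products.

\begin{lemma}\label{lem:lift}
If the type lifts to $\beta\in H^0(Y,\ghost_Y^\gp)$, then
$\ca F\cong\ca E^\LOG$ for a line bundle $\ca E$ with
$\ca E^{\otimes r}\cong\ca N(-\beta)$.
\end{lemma}
\begin{proof}
By \eqref{eq:nu}, sections $p$ with $\nu(p)=\beta$ exist locally. They form an
$\ca O_Y^\times$-torsor, since $\ghost_Y^\gp$ is torsion-free. The map
$\varphi$ takes the $r$th power of this torsor to the generators of
$\ca N(-\beta)$.
\end{proof}

The \emph{slopes} of a log root of type $\alpha$ on $X_T$ are the section
$\partial\alpha\in\ca C(T)$. By Lemma~\ref{lem:constant}, two choices of
$\varphi$ differ by a section of $\M_T^\gp$, so the slopes depend only on the
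class of $\ca F$. We obtain a map of sheaves
\[
\R(\ca L)\to\ca C .
\]
For $w\in\ca C(S)$ we write $\R(\ca L)_w=\R(\ca L)\times_{\ca C,w}S$.

A \emph{weighting} for $\ca N$ at $s$ is a chain $w\in C_1(\fX_s,\bb Z/r)$
such that $\nabla w$ is the multidegree of $\ca N$ modulo $r$. The graph is
connected and $r$ divides the degree of $\ca L$, so the weightings for $\ca L$
form a coset of $H_1(\fX_s,\bb Z/r)$. In particular there are $r^b$ of them.

\begin{lemma}\label{lem:weighting}
On each geometric fibre, the slopes of a log root of $\ca N$ form an
integrable weighting for $\ca N$.
\end{lemma}
\begin{proof}
Integrability is Lemma~\ref{lem:integrable}. On the normalisation $C$ of a
component $v$, the type $\alpha$ lifts to some $\beta$ by
\S\ref{sec:degrees}. By Lemma~\ref{lem:lift}, $r$ divides the degree of
$\ca N|_C(-\beta)$. Modulo $r$ this degree is
$\deg\ca N|_C-\nabla\partial\alpha(v)$.
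\end{proof}

\subsection{Realising logarithmic roots as ordinary roots}

\begin{proposition}\label{prop:ordinary}
Let $w\in\ca C(S)$ be integrable at a geometric point $s$. After replacing
$S$ by an \'etale neighbourhood of $s$, there is a line bundle $\ca N$ for
which $w$ is a weighting, and an isomorphism
\[
[r]^{-1}(\ca L\otimes\ca N^{-1})\xrightarrow{\ \sim\ }\R(\ca L)_w
\]
of functors on log schemes over $S$. In particular, if $w$ is a weighting for
$\ca L$ at $s$, then the fibre of $\R(\ca L)_w$ at $s$ has length $r^{2g-b}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:integrable} and proper base change, we may assume that
$w=\partial\alpha$ with $\alpha\in H^0(X,\ghost_X^\gp/r)$. On the \'etale site
of $X$, consider the stack of triples $(\ca N,\ca F,\varphi)$, where $\ca N$
is \emph{any} line bundle and $(\ca F,\varphi)$ is a log root of $\ca N$ of
type $\alpha$.

Locally we can trivialise $\ca N$ and $\ca F$, and then a triple is just a
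lift $m\in\M_X^\gp$ of $\alpha$. Such lifts exist locally. Any two differ
locally by a unit times an $r$th power, and so give isomorphic triples. An
automorphism of a triple is an $n\in\M_X^\gp$ such that $n^r$ is a unit, that
is, an element of $\ca O_X^\times$. The stack is thus a $\bb G_m$-gerbe. By
Lemma~\ref{lem:tsen} we may assume that it has a global object
$(\ca N,\ca F_0,\varphi_0)$, and by Lemma~\ref{lem:weighting} $w$ is a
weighting for $\ca N$.

The required map is $\ca E\mapsto\ca F_0\otimes\ca E^\LOG$. It is injective,
because two ordinary roots differ by a section of $\Pic^{\underline0}_{X/S}$.
For surjectivity, represent a section of $\R(\ca L)_w$ over $T$, locally on
$T$, by a log root $\ca F$ of $\ca L$. Then $\ca F\otimes\ca F_0^{-1}$ is a
log root of $\ca L\otimes\ca N^{-1}$ with zero slopes, so its type comes from
$\ghost_T^\gp/r$. Locally on $T$ we can make the type zero, by multiplying the
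structure isomorphism by a section of $\M_T^\gp$. Now apply
Lemma~\ref{lem:lift} with $\beta=0$.
\end{proof}

If $X/S$ is smooth then $\ca C=S$, and we may take $\ca N$ and $\ca F_0$ to be
trivial. So $\R(\ca O)$ and $\R(\ca L)$ do extend $J[r]$ and the classical
torsor of roots.

\section{Finiteness of the spaces of roots}

\subsection{Over a divisible base}

\begin{definition}
A log scheme $T/S$ is \emph{$\ca L$-divisible} if, at every geometric point of
$T$, every weighting for $\ca L$ is integrable.
\end{definition}

Thus $T$ is $\ca O$-divisible when $r$ divides $\gamma\cdot\gamma'$ for all
cycles $\gamma,\gamma'$. Every cycle modulo $r$ is a difference of two
weightings for $\ca L$, so $\ca L$-divisible implies $\ca O$-divisible.

\begin{theorem}\label{thm:strict}
Suppose that $S$ is $\ca L$-divisible. Then $\R(\ca L)$ is represented by a
strict, finite locally free $S$-scheme of rank $r^{2g}$, which is \'etale if
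$r$ is invertible. The underlying scheme of $\R(\ca O)$ is a group scheme, and
that of $\R(\ca L)$ is an fppf torsor under it.
\end{theorem}
\begin{proof}
\emph{Representability.}
Each weighting for $\ca L$ at a geometric point $s$ extends to a section
$U\to\ca C$ over an \'etale neighbourhood of $s$, which we take so small that
Proposition~\ref{prop:ordinary} applies. These maps $U\to\ca C$ are \'etale,
and by Lemma~\ref{lem:weighting} the map $\R(\ca L)\to\ca C$ factors through
the union of their images. By \'etale descent and \S\ref{sec:pic},
$\R(\ca L)$ is a strict algebraic space. It is flat, separated and locally of
finite presentation over $\ca C$, and \'etale if $r$ is invertible. Its fibre
over $s$ is a disjoint union of $r^b$ schemes of length $r^{2g-b}$, so has
length $r^{2g}$.

\smallskip
\emph{Separatedness.}
The space $\R(\ca L)$ is quasi-separated over $S$, so we can use the valuative
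criterion. Let $T=\Spec V$ be strict over $S$, where $V$ is a valuation ring
with maximal ideal $\mathfrak m$ and fraction field $K$, and put
$\eta=\Spec K$. We may assume that $K$ is algebraically closed, so that all
fppf covers of $T$ and of $\eta$ split. Take two $T$-points of $\R(\ca L)$
which agree on $\eta$. Their difference is represented by a log root
$(\ca F,\varphi)$ of $\ca O$ on $X_T$, and $\ca F$ has a section $q$ over
$X_\eta$. By Lemma~\ref{lem:constant},
$\varphi(q^{\otimes r})\in\M^\gp(\eta)$. It suffices to show that the slopes
of $\ca F$ vanish on the closed fibre. Indeed, the two points then have the
same image in the \'etale space $\ca C$, over which $\R(\ca L)$ is separated.

Let $A$ be the strict henselisation of $X_T$ at a node $e$ of the closed
fibre, with coordinates $u,u'$. Let $\mathfrak p=(\mathfrak m,u')A$, so that
$A/\mathfrak p$ is a discrete valuation ring with uniformiser $u$. The ring
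$A_{\mathfrak p}$ is a local ind-\'etale extension of the Gauss valuation ring
$V[u]_{\mathfrak mV[u]}$. It is therefore a valuation ring with the same value
group as $V$ \cite[Tag 0ASJ]{Stacks}. Let $K'$ be its fraction field and put
$\eta'=\Spec K'$. Each $f\in K'^\times$ can be written as $af_0$ with
$a\in K^\times$ and $f_0\in A_{\mathfrak p}^\times$, uniquely up to
$V^\times$. Let $\ord(f)\in\bb Z$ be the order of $f_0$ modulo $\mathfrak p$
at $u=0$.

As $X_T\to T$ is strict at $\eta'$, the group $\M^\gp(\eta')$ is the pushout
of $K'^\times$ and $\M^\gp(\eta)$ over $K^\times$. So $\ord$ extends to a
homomorphism $\M^\gp(\eta')\to\bb Z$ which kills $\M^\gp(\eta)$. It also kills
$A^\times$ and sends $u$ to $1$. Hence on $\M^\gp(\Spec A)$ it is the slope
along $e$. Now choose a section $p$ of $\ca F$ over $\Spec A$, and write
$p=nq$ over $\eta'$. The slope of $\ca F$ along $e$ is the class modulo $r$ of
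\[
\ord\varphi(p^{\otimes r})=r\ord(n)+\ord\varphi(q^{\otimes r})=r\ord(n),
\]
and so it vanishes.

\smallskip
\emph{Finiteness.}
Being separated and locally quasi-finite over $S$, the space $\R(\ca L)$ is a
scheme. Over an \'etale neighbourhood of any $s$, it is the disjoint union of
a finite scheme and a scheme with empty fibre at $s$ \cite[\S18.12]{EGA}. The
first is locally free, of rank $r^{2g}$ near $s$. Every fibre of $\R(\ca L)$
has length $r^{2g}$, so the second is empty near $s$.

All of this applies to $\ca O$ as well. Fibre products of strict $S$-schemes
are computed on underlying schemes, so the last assertion follows from
\eqref{eq:torsor}.
\end{proof}

\subsection{From divisible bases to root stacks}

\begin{proof}[Proof of Theorem~\ref{thm:intro_1}]
Give $X/S$ its canonical log structure. For a geometric point $s$, let
$\Sigma_s\subseteq\ghost_{S,s}^\gp$ consist of the elements
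$\tilde w\cdot\gamma$, where $\gamma\in H_1(\fX_s)$ and $\tilde w$ is an
integral chain lifting a weighting for $\ca L$. Put
$Q_s=\ghost_{S,s}[\Sigma_s/r]$. Contraction is surjective on cycles, and hence
on weightings. So for $t$ in a small neighbourhood of $s$, the monoid $Q_t$ is
the image of $Q_s$. The $Q_s$ are thus local charts for a sheaf of monoids,
and we define $\tilde S_{\ca L}$ to be its root stack. By
\S\ref{sec:root_stacks}, it represents the subfunctor of $\ca L$-divisible log
schemes over $S$.

We define $\tilde S_\ns$ in the same way, taking for $\Sigma_s$ the lengths of
the non-separating edges. This too is compatible with contraction, which does
not change whether a surviving edge is separating. Cycles are supported on
non-separating edges, so $\tilde S_\ns$ is $\ca L$-divisible for every
$\ca L$. We obtain maps $\tilde S_\ns\to\tilde S_{\ca L}\to\tilde S_{\ca O}$.

Part (1) follows from \S\ref{sec:root_stacks}, since the $\ghost_{S,s}$ are
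free and nothing is adjoined when $\fX_s$ is a tree. Every scheme mapping to
$\tilde S_{\ca L}$ is $\ca L$-divisible for the pulled back log structure.
Theorem~\ref{thm:strict} provides a finite flat group scheme and a torsor over
each such scheme, compatibly with base change. This proves (3), and the case
$\ca L=\ca O$ proves (2).
\end{proof}

The same proof works for any log curve. Freeness of the $\ghost_{S,s}$ was
used only for the flatness of the root stacks, which can fail without it
(Example~\ref{eg:nonflat}).

\subsection{Over an arbitrary base; the logarithmic version}\label{sec:log}
We now drop the divisibility assumption. Fix a weighting $w$ for $\ca L$ at
$s$ and an integral lift $\tilde w$. Replace $S$ by a small neighbourhood of
$s$ with chart $P$, and extend $w$ to a section of $\ca C$ by contraction. Put
\[
Q=P\bigl[\tilde w\cdot H_1(\fX_s)/r\bigr],\qquad G=G_Q,\qquad
Z=\R(\ca L)_w\times_SS_Q .
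\]
The weighting $w$ is integrable at every geometric point of $S_Q$. By
Proposition~\ref{prop:ordinary}, $Z$ is \'etale locally on $S_Q$ a space of
ordinary roots. In particular it is strict, flat and separated over $S_Q$. The
group $G$ acts on $Z$ through the second factor.

\begin{lemma}\label{lem:free}
The action of $G$ on the underlying algebraic space of $Z$ is free.
\end{lemma}
\begin{proof}
The stabiliser is finite over $Z$, so it is enough to show that its geometric
fibres are trivial group schemes. Let $z=\Spec k$ be a strict geometric point
of $Z$, and let $\ca F$ be the corresponding log root on $X_z$. Let $B$ be a
$k$-algebra, and suppose that $h\in G(B)$ fixes the underlying point of $z_B$.
Then $h$ is trivial on the elements of $Q$ which are units at $z$, so it
induces a character $h\colon\ghost_z^\gp\to B^\times$ trivial on $P$. The rule
$m\mapsto h(\bar m)m$ defines an automorphism $\sigma$ of the log scheme $z_B$
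over $S$. The points $h\cdot z_B$ and $z_B\circ\sigma$ of $Z$ have the same
underlying map and the same image in $S_Q$. By strictness they are equal.
Hence $\sigma^*\ca F=\ca F$ in $\Pic^\LOG_{X/S}(z_B)$.

On the curve, $\sigma$ acts by the same rule, with $h$ extended by
$h(\bar u)=1$ at the nodes. So $\sigma^*\ca F\otimes\ca F^{-1}=\ca E^\LOG$,
where $\ca E$ is the line bundle obtained by pushing out
$\ca F/\ca O^\times$ along $h$. The sections $p$ of $\ca F/\ca O^\times$ with
$\partial\nu(p)=\tilde w$ reduce its structure group to the constant sheaf
$\ghost_z^\gp$. When such a $p$ is continued around a cycle $\gamma$, the
value of $\nu(p)$ changes by $\tilde w\cdot\gamma$. By \eqref{eq:nu}, $p$
itself changes by $\frac1r\tilde w\cdot\gamma$. Up to sign, $\ca E$ is
therefore the point
\[
\gamma\mapsto h(\tfrac1r\tilde w\cdot\gamma)
\]
of the torus $\Hom(H_1(\fX_z),\bb G_m)\subseteq\Pic^{\underline0}_{X_z/z}$.
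This point is trivial, because $\Pic^{\underline0}$ injects into $\Pic^\LOG$.
The elements $\frac1r\tilde w\cdot\gamma$ generate $Q^\gp/P^\gp$, so $h=1$.
\end{proof}

Together with \eqref{eq:torsor}, the next result proves
Theorem~\ref{thm:intro_2}. The torsor is one for the Kummer log flat topology.

\begin{theorem}\label{thm:log}
For any log curve $X/S$, the functor $\R(\ca L)$ is represented by a log
scheme, and the map $\R(\ca L)\to S$ is:
\begin{enumerate}
\item finite, surjective and Kummer log flat, and log \'etale if $r$ is
invertible;
\item flat of degree $r^{2g}$ if the monoids $\ghost_{S,s}$ are free;
\item strict if and only if $S$ is $\ca L$-divisible.
\end{enumerate}
\end{theorem}
\begin{proof}
Keep the notation above. By Lemma~\ref{lem:weighting}, $w$ is integrable on
every log scheme mapping to $\R(\ca L)_w$. By \S\ref{sec:root_stacks}, the map
$Z\to\R(\ca L)_w$ is therefore a strict $G$-torsor. By Lemma~\ref{lem:free}
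and fppf descent of log structures \cite[Appendix]{OlsL}, the quotient
$\R(\ca L)_w=Z/G$ is an algebraic space with a log structure. Letting $(s,w)$
vary and gluing over $\ca C$ as in Theorem~\ref{thm:strict}, we find that
$\R(\ca L)$ is one too.

The local properties can be read off from the strict flat covers $Z$. The
composite $Z\to S_Q\to S$ is locally quasi-finite, locally of finite
presentation and Kummer log flat. It is log \'etale if $r$ is invertible, and
then $G$ is \'etale. Its fibre at $s$ is non-empty with ghost stalks $Q$, and
$Q=P$ exactly when $w$ is integrable at $s$. This gives surjectivity and (3).
If $P$ is free then $Z$ is flat over $S$, with fibre at $s$ of length
$|G|\,r^{2g-b}$. Dividing by $|G|$ and summing over the $r^b$ weightings
gives (2).

It remains to prove finiteness, which is local on $S$. Let $S'=S_{\frac1rP}$.
This is $\ca L$-divisible, so $\R(\ca L)\times_SS'$ is finite over $S$ by
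Theorem~\ref{thm:strict}. Its projection to $\R(\ca L)$ is finite and
surjective. Hence $\R(\ca L)$ is quasi-compact, separated and universally
closed over $S$. Being also locally quasi-finite, it is finite.
\end{proof}

\subsection{Examples of the root stacks}

\subsubsection{Two components meeting twice}
Suppose that $\fX_s$ consists of two vertices joined by edges of lengths
$\delta_1$ and $\delta_2$, and that $\ca L$ has multidegree $(d,-d)$ modulo
$r$. Then $\tilde S_{\ca O}$ adjoins $(\delta_1+\delta_2)/r$, and
$\tilde S_{\ca L}$ also adjoins $d\delta_1/r$. The stack $\tilde S_\ns$
adjoins both $\delta_1/r$ and $\delta_2/r$.

\subsubsection{Comparison to the root stack of Holmes and Orecchia}
The stack of \cite[\S4.2]{HO} is the subfunctor on which all the
$\gamma\cdot\gamma'$ are divisible by $r$, so it is $\tilde S_{\ca O}$. It
equals $\tilde S_{\ca L}$ if $r$ divides the multidegree of $\ca L$, or if
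every non-separating edge is a loop. In general the torsor of roots has no
extension over it at all.

\begin{example}\label{eg:tate}
Let $r\ge2$, $S=\Spec\bb C[[t]]$ and $K=\bb C((t))$. Let $X$ be the minimal
regular model of the Tate curve $E$ with $E(K)=K^\times/t^{r\bb Z}$, and let
$\ca L=\ca O([t]-[1])$. For the divisorial log structure on $S$, the dual
graph is a cycle of $r$ edges of length $1$, so this log structure is
$\ca O$-divisible. Hence $\tilde S_{\ca O}\to S$ has a section on underlying
stacks.

Suppose that the roots of $\ca L$ extended to a torsor under a finite flat
group scheme over $\tilde S_{\ca O}$. Its pullback to $S$ would be finite
\'etale, since we are in characteristic zero, and so would have a section.
Then $t$ would be an $r$th power in $K^\times/t^{r\bb Z}$. This is impossible,
as the valuation of $t$ is not divisible by $r$.
\end{example}

The discrepancy arises in the proof of \cite[Lemma 4.2]{HO}, where line
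bundles are taken to be tropically trivial. The tropical class of $\ca L$ is
that of its multidegree, which need not vanish.

\subsubsection{Log structures which are not free}
For a general log curve, log flatness cannot be improved to flatness. In
particular, the integrality asserted in \cite[Lemma 3.5]{HO} needs a
hypothesis such as freeness.

\begin{example}\label{eg:nonflat}
Let $r=2$ and $S=\Spec\bb C[[x^2,xy,y^2]]$ with its toric log structure. Let
$X$ be the Tate curve with parameter $x^2$ and irreducible special fibre. For
the non-zero weighting for $\ca O$ we find $S_Q=\Spec\bb C[[x,y]]$. This has
generic rank $2$ over $S$ and a closed fibre of length $3$. By
\S\ref{sec:log}, neither $\tilde S_{\ca O}$ nor $\R(\ca O)$ is flat over $S$.
\end{example}

\end{document}
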